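# First passage time law for Itô semimartingales and arbitrary sets: Existence of a density under a sharp Dini condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an Itô semimartingale in $\mathbb R^d$ with a non-degenerate adapted volatility, whose small jumps are dominated by a Lévy measure. We prove that if the local covariance of $X$ satisfies a Dini condition, then the first passage time of $X$ into every Borel set has a density on $]0,\infty[$. No Markov property is assumed. For $d\ge2$ the Dini condition is also necessary, even for diffusions. The proof rests on a total variation comparison with Brownian motion which is uniform over all sets.

**Keywords:** Dini condition; first passage time law; Itô semimartingale; jump process; total variation

## 1. Introduction

This paper determines how regular the volatility of a jump-diffusion must be for all its first passage times to have densities. For a càdlàg process $X$ in $\mathbb R^d$ and a Borel set $B$, write $\tau_B=\inf\{t>0:X_t\in B\}$.

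Coutin and Dorobantu [5] proved that $\tau_B$ has a density when $B$ is a half-line and $X$ is a Brownian motion with drift plus a compound Poisson process. Their formula has one term for passage by a jump and one for continuous passage. Coutin and Ngom [6] proved that this density is continuous. The related problem of the law of the running maximum is treated by Coutin and Pontier [7] for diffusions, and by Nakagawa and Suzuki [21] for time-inhomogeneous jump-diffusions.

For one-dimensional diffusions, first passage densities were obtained by Pauwels [22] for smooth coefficients, and by Frikha, Kohatsu-Higa and Li [14] for Hölder coefficients. In higher dimensions, smooth boundaries can be handled by parabolic equations [13] or by Malliavin calculus [3]. Absolute continuity of parabolic measure on Lipschitz-type boundaries is known for several classes of divergence form operators; see, for instance, [1, 9]. For time-homogeneous Markov processes, invariance under time shifts gives access to general sets; see Getoor [15] and, for Brownian motion, [23]. That tool is lost when the coefficients depend on time or on the past.

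Some regularity of the coefficients is needed. Fabes and Kenig [11] constructed uniformly parabolic operators with singular parabolic measure, and Kaufman and Wu [18] showed that this measure can be carried by a set of arbitrarily small dimension.

Without the Markov property, densities for the position $X_t$ are obtained by freezing the coefficients shortly before time $t$. This is the method of Fournier and Printems [12], which Bally and Caramellino [2] extended to logarithmic moduli of continuity. For a passage time into an irregular set, the coefficients matter at all small scales at once.

We treat general adapted coefficients, jumps of infinite activity and arbitrary Borel sets, and we find the exact modulus condition in every dimension $d\ge2$. The proof has two ingredients. First, the law of the Brownian passage time is a Lipschitz function of the covariance matrix in total variation, uniformly in the set and the starting point. Second, we split the Brownian solution of the boundary value problem into dyadic scales and freeze the coefficients separately at each scale, in the spirit of Bony's paraproduct [4].

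Section 2 states the results. The comparison with Brownian motion is proved in Section 2.1, the existence of the density in Section 2.2, and the necessity of the Dini condition in Section 2.3. The Appendix contains the estimates on killed Brownian motion.

## 2. First passage time law

On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, let

$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_{|z|\le1}z\,\bigl(N(ds,dz)-K_s(dz)\,ds\bigr)+J_t. \tag{1}
$$

Here $W$ is a Brownian motion, $N$ is an integer-valued random measure with compensator $K_s(dz)\,ds$, and $b,\sigma,K$ are progressively measurable. The process $J$ is adapted, càdlàg and piecewise constant, with $J_0=0$. Its jump times have an intensity, and its jump sizes are arbitrary. In particular, $X$ is quasi-left-continuous, and its jump measure has a compensator of the form $\bar K_t(dz)\,dt$. Put

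$$
c_t=\sigma_t\sigma_t^{\top},\qquad c^{(r)}_t=c_t+\int_{|z|\le r}zz^{\top}K_t(dz).
$$

Thus $c^{(r)}$ is the local covariance of $X$ at scale $r$.

A *modulus* is a continuous, concave, non-decreasing function $\omega$ on $\mathbb R_+$ with $\omega(0)=0$. It is a *Dini modulus* if $\int_0^1\omega(r)\,dr/r<\infty$. For $\kappa\ge1$, let $\mathcal A$ be the set of symmetric matrices $c$ with $\kappa^{-1}I\le c\le\kappa I$. We use the following hypotheses.

* **(H1)** $c_t\in\mathcal A$, and both $|b_t|$ and the jump intensity of $J$ are bounded by a constant $\Lambda$.
* **(H2)** $K_t\le\Pi$, where $\Pi$ is a deterministic measure on $\{0<|z|\le1\}$ with $\int|z|^2\,\Pi(dz)<\infty$.
* **(H3)** For every $r\in\,]0,1]$ and every finite stopping time $S$,
$$
\mathbb E\Bigl(\sup_{0\le s\le r^2}\bigl|c^{(r)}_{S+s}-c^{(r)}_S\bigr|^2\Bigm|\mathcal F_S\Bigr)\le\omega(r)^2 .
$$

For a stopping time $S$, let $D_B(S)=\inf\{t\ge0:X_{S+t}\in B\}$, and write $D_B=D_B(0)$. Under $\mathbf P^c_x$, let $\tilde X$ be a Brownian motion with covariance $c$ started at $x$, and let $\tilde D_B=\inf\{t\ge0:\tilde X_t\in B\}$. The law of $\tilde D_B$ on $]0,\infty[$ has a density $\tilde f^c(\cdot,x)$. This is classical, and it is recovered in (11) below.

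**Theorem 2.1.** *Assume (H1)–(H3) with a Dini modulus $\omega$. Then, for every Borel set $B\subset\mathbb R^d$, the law of $\tau_B$ restricted to $]0,\infty[$ has a density $f$ with respect to the Lebesgue measure.*

*If $B$ is closed and $X_0\notin B$, then, with $S_n=\inf\{t\ge0:\operatorname{dist}(X_t,B)<1/n\}$,*

$$
f(t)=\mathbb E\bigl(\mathbf 1_{\{\tau_B>t\}}\bar K_t(B-X_t)\bigr)+\lim_{n\to\infty}\mathbb E\bigl(\mathbf 1_{\{S_n<t\wedge\tau_B\}}\tilde f^{\,c_{S_n}}(t-S_n,X_{S_n})\bigr), \tag{2}
$$

*where the limit holds in $L^1([0,T])$ for every $T<\infty$.*

We deduce this theorem from a quantitative one. Set

$$
\varepsilon(r)=\int_0^r\omega(s)\frac{ds}{s}+\Lambda r+\int|z|\,(|z|\wedge r)\,\Pi(dz).
$$

For a Dini modulus, $\varepsilon(r)\to0$ as $r\to0$.

**Theorem 2.2.** *Assume (H1)–(H3). There is a constant $C$, depending only on $d$ and $\kappa$, with the following property. For every Borel set $B$, every stopping time $S$ and every $r\in\,]0,1]$, almost surely on $\{S<\infty\}$,*

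$$
\sup_{A}\Bigl|\mathbb P\bigl(D_B(S)\in A\mid\mathcal F_S\bigr)-\mathbf P^{c_S}_{X_S}(\tilde D_B\in A)\Bigr|\le C\varepsilon(r).
$$

*Here a regular conditional law is used, and $A$ ranges over the Borel subsets of $[0,r^2[$.*

**Theorem 2.3.** *Let $d\ge2$, and let $\omega$ be any modulus which is not a Dini modulus. There exist a compact set $B\not\ni0$, a compact Lebesgue-null set $E\subset\mathbb R_+$ and a symmetric matrix field $a$ satisfying*

$$
I\le a\le2I,\qquad|a(t,x)-a(s,y)|\le\omega\bigl(|t-s|^{1/2}+|x-y|\bigr),
$$

*with the following property. The diffusion $dX_t=a(t,X_t)^{1/2}dW_t$, $X_0=0$, satisfies (H1)–(H3) with modulus $\omega$, and*

$$
\mathbb P(\tau_B\in E)=\mathbb P(\tau_B<\infty)>0.
$$

For $d\ge2$, a modulus therefore forces all first passage times to have densities if and only if it is a Dini modulus.

**Remark 2.4.** If the small jumps are those of a Lévy process, with any Lévy measure, then $K_t=\Pi$ and (H3) is a condition on $c$ alone. If $\int|z|^2\log(1/|z|)\,\Pi(dz)<\infty$, it is again enough to check (H3) for $c$, whatever the kernel $K_t\le\Pi$. Indeed, $|c^{(r)}-c|\le\int|z|(|z|\wedge r)\,\Pi(dz)$, and the right-hand side is then a Dini modulus.

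The condition on $c$ holds when its paths are uniformly Hölder continuous, of any order. It also holds, with a multiple of $\omega$, when $c_t=a(t,\Theta_t)$, where $a$ is bounded with modulus $\omega$ as in Theorem 2.3 and $\Theta$ is an Itô semimartingale with bounded characteristics. This follows from $\omega(r+v)\le(1+v/r)\,\omega(r)$. One may take $\Theta=X$.

The existence of the density persists if $X$ merely coincides, before each of a sequence of stopping times increasing to infinity, with a process satisfying the hypotheses. Thus the result covers non-degenerate stochastic, rough and path-dependent volatility models.

**Remark 2.5.** The model of [5] corresponds to $d=1$, $c=1$, $\Pi=0$, $b$ constant and $J$ compound Poisson. Formula (2) is the counterpart of the formula found there. We make no claim that the Dini condition is optimal for $d=1$, nor that (H2) is optimal.

Throughout, $C$ denotes a constant which depends only on $d$ and $\kappa$ and may change from line to line.

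### 2.1. Comparison with Brownian motion

In this section we prove Theorem 2.2. We may assume that $S$ is bounded.

Remove from $X$, after time $S$, the jumps of $J$ and the jumps of $N$ larger than $r$. The conditional probability that this changes the path on $[S,S+r^2]$ is at most $r^2(\Lambda+\Pi(|z|>r))\le\varepsilon(r)$. Now shift time by $S$, and rescale space by $r^{-1}$ and time by $r^{-2}$. The new process has the form (1) with $J=0$. Its modulus is $\omega(r\,\cdot)$, its drift is bounded by $r\Lambda+r\int_{|z|>r}|z|\,\Pi(dz)$, and its dominating measure has second moment $\int_{|z|\le r}|z|^2\,\Pi(dz)$. Its value of $\varepsilon(1)$ is therefore the original $\varepsilon(r)$.

So we may assume that $S=0$, $r=1$ and $J=0$. We write $\varepsilon=\varepsilon(1)$. The theorem is trivial unless $\varepsilon$ is small, so we assume $\varepsilon\le1$. After replacing $\kappa$ by $\kappa+1$, all the matrices $c_t^{(r)}$ lie in $\mathcal A$.

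It suffices to prove that

$$
\bigl|\mathbb E\,\phi(D_B)-\mathbb E\,\mathbf E^{c_0}_{X_0}\phi(\tilde D_B)\bigr|\le C\varepsilon \tag{3}
$$

for every smooth $\phi$ with compact support in $]-\infty,1[$ and $|\phi|\le1$, where $\phi(\infty)=0$. Indeed, the hypotheses are preserved by conditioning on an event of $\mathcal F_0$. Hence (3) also holds conditionally on $\mathcal F_0$, and countably many such $\phi$ determine the total variation on $[0,1[$.

We first replace $B$ by a killing rate. Fix a smooth function $V\ge0$ which is bounded together with all its derivatives. **No constant $C$ will depend on $V$.** Let $\zeta$ be the first time at which $\int_0^tV(\tilde X_s)\,ds$ exceeds an independent standard exponential variable.

Let $P^c_t$, $p^c_t$ and $L^c=\frac12\operatorname{tr}(c\nabla^2)$ be the semigroup, the Gaussian kernel and the generator of $\tilde X$. We use the notation

$$
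\mathcal L^c=\partial_t+L^c,\qquad T^c_su(t,x)=P^c_s[u(t+s,\cdot)](x),
$$

$$
w^c_\lambda(x)=\mathbf E^c_xe^{-\lambda\zeta},\qquad h_s(x)=\mathbf E^I_x(1+\zeta/s)^{-2},\qquad q_s(x)=s^{-d/2}\bigl(1+|x|/\sqrt s\bigr)^{-d-5}.
$$

The function $h_s$ is a smoothed version of the probability of being killed before time $s$.

For a family $(u^c)_{c\in\mathcal A}$ of functions or kernels, we write $u\preceq H$ if

$$
|u^c|\le CH\quad\text{and}\quad|u^c-u^{c'}|\le C|c-c'|\,H\qquad\text{for all }c,c'\in\mathcal A.
$$

This relation is stable under sums, products and composition of kernels. When superscripts are omitted, as in $T_su$ or $\mathcal Lu$, all of them are equal. For example, $\nabla^kp_s\preceq s^{-k/2}q_s$ for $0\le k\le3$. Lemmas 1–3 of the Appendix use this notation and concern only Brownian motion.

For the process $X$, set

$$
\mathcal E_t=e^{-\int_0^tV(X_s)\,ds},\qquad m(\varphi)=\mathbb E\int_0^1\mathcal E_t\,\varphi(X_t)\,dt,\qquad M=\sup_{s>0,\ |z|^2\le s}\frac{m(h_s(\cdot+z))}{s}.
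$$

The density of $\zeta$ is at most $\|V\|_\infty$. Hence $h_s\le s\|V\|_\infty$, and $M<\infty$.

The next proposition says that Dynkin's formula remains nearly true when the current covariance is inserted into a test function.

**Proposition 1.** *Let $\rho>0$, $|y|^2\le\rho$ and*

$$
H_s=h_s+\bigl(1\wedge(s/\rho)\bigr)\bigl(h_\rho+h_\rho(\cdot+y)\bigr).
$$

*Let $(u^c)$ be a bounded family in $C^{1,2}_b(\mathbb R_+\times\mathbb R^d)$ such that $u\preceq1$ and $T_su-u\preceq H_s$ for all $s>0$. Then*

$$
\Bigl|\mathbb E\Bigl(\mathcal E_1u^{c_1}(1,X_1)-u^{c_0}(0,X_0)-\int_0^1\mathcal E_t\,(\mathcal L^{c_t}-V)u^{c_t}(t,X_t)\,dt\Bigr)\Bigr|\le C\varepsilon(1+M).
$$

*The constant does not involve the $C_b^{1,2}$ bound.*

**Proof.** *Step 1: decomposition into scales.* The function $H_s$ is non-decreasing in $s$, and $H_{2s}\le4H_s\le12$. By Lemma 1(ii) and the definition of $M$,

$$
q_s*H_s\le CH_s,\qquad m(H_s(\cdot+z))\le CM\,(s\vee|z|^2). \tag{4}
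$$

For the first bound when $s\ge\rho$, use $q_s(\cdot+y)\le Cq_s$. For the second, we may assume $|z|^2\le s$, and then use $h_\rho\le h_{4(s\vee\rho)}$ and $|y+z|^2\le4(s\vee\rho)$.

Fix a smooth $\chi$ supported in $]1,2[$, with $0\le\chi\le2$ and $\int\chi=1$. For $j\ge0$, let $s_j=4^{-j}$ and

$$
U^c_j=\int\chi(\alpha)\,T^c_{\alpha s_j}u^c\,d\alpha.
$$

Put $v_0=U_0$ and $\Gamma_0=1$. For $j\ge1$, put $v_j=U_j-U_{j-1}$ and $\Gamma_j=q_{s_j}*H_{s_j}$.

We have $\mathcal LT_su=\partial_sT_su$. Hence, for $j\ge1$, each of $v_j$, $s_j\mathcal LU_j$ and $s_j\mathcal Lv_j$ has the form

$$
\int_1^8\psi(\alpha)\,T_{\alpha s_j}u\,d\alpha=T_{s_j}\int_1^8\psi(\alpha)\bigl(T_{(\alpha-1)s_j}u-u\bigr)\,d\alpha,
$$

where $\psi$ is a fixed bounded function with integral zero. It follows that

$$
\begin{gathered}
U_j\preceq1,\qquad U_j-u\preceq H_{s_j},\qquad\nabla^kv_j\preceq2^{kj}\Gamma_j\quad(0\le k\le3),\\
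\mathcal LU_j\preceq4^j\Gamma_j,\qquad\mathcal Lv_j\preceq4^j\Gamma_j.
\end{gathered}\tag{5}
$$

For $j=0$ these bounds follow directly from the hypotheses. By (4) and the form of $q_s$, we also have $\Gamma_j\le C$ and

$$
\Gamma_j(x+z)\le(1+2^j|z|)^{d+5}\,\Gamma_j(x),\qquad m(\Gamma_j(\cdot+z))\le C(1+M)(s_j\vee|z|^2). \tag{6}
$$

*Step 2: freezing the covariance at each scale.* Fix an integer $n$. Put $a^j_t=c^{(2^{-j})}_t$ for $0\le j\le n$, and $a^{n+1}_t=c_t$. By (H2), there are deterministic numbers $\pi_j$ such that

$$
|a^j_t-a^{j+1}_t|\le\pi_j,\qquad\sum_{j=0}^n\pi_j=\int|z|^2\,\Pi(dz)\le\varepsilon.
$$

Fix $\theta\in\,]0,1]$. The *renewal times of level $j$* are the time $0$, the grid times $(\theta+k)s_j$ with $k\ge0$, and the times at which $|\Delta X|>2^{-j}$. List them as $R_0<R_1<\cdots$, so that $R_{k+1}-R_k\le s_j$. Define $\hat a^j_t=a^j_{R_k}$ for $R_k\le t<R_{k+1}$, and

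$$
\Xi_j=\sum_{k:\,R_k\le1}\mathcal E_{R_k}\,\sup_{R_k\le t\le R_{k+1}}|a^j_t-a^j_{R_k}|\ \sup_{R_k\le t<R_{k+1}}\Gamma_j(X_t).
$$

On $[R_k,R_{k+1}[$, the process $2^j(X_t-X_{R_k})$ coincides with the sum of a drift term bounded by $1$ and a martingale. This martingale has jumps bounded by $1$ and predictable bracket bounded by $C$. By the Burkholder–Davis–Gundy inequalities, the conditional moment of order $2d+10$ of its supremum is at most $C$. The Cauchy–Schwarz inequality, (H3) and (6) then give

$$
\mathbb E\,\Xi_j\le C\,\omega(2^{-j})\ \mathbb E\sum_{k:\,R_k\le1}\mathcal E_{R_k}\Gamma_j(X_{R_k}).
$$

In the last expectation, the time $0$ contributes at most $C$. By compensation and (H2), the jump times contribute at most $\int_{|z|>2^{-j}}m(\Gamma_j(\cdot+z))\,\Pi(dz)$. The grid times contribute $4^jm(\Gamma_j)$ after integration in $\theta$. By (6), each of these quantities is at most $C(1+M)$. Since $\sum_j\omega(2^{-j})\le C\varepsilon$, we obtain

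$$
\int_0^1\sum_{j=0}^n\mathbb E\,\Xi_j\,d\theta\le C\varepsilon(1+M). \tag{7}
$$

*Step 3: Itô's formula.* Let

$$
Z_t=\sum_{j=0}^nv_j^{\hat a^j_t}(t,X_t).
$$

Apply Itô's formula to the $j$th term between its renewal times, and expand the jumps of size at most $2^{-j}$ to second order. The second-order terms combine with $c_t$ to form $a^j_t$. For fixed $n$ all the local martingales are martingales, so

$$
\mathbb E(\mathcal E_1Z_1-Z_0)=\mathbb E\int_0^1\mathcal E_t\Bigl(\sum_{j=0}^n\mathcal L^{a^j_t}v_j^{\hat a^j_t}(t,X_t)-V(X_t)Z_t\Bigr)dt+A_1+A_2+A_3. \tag{8}
$$

We now describe and estimate the three error terms.

The term $A_1$ collects the drift, the compensation of the jumps larger than $2^{-j}$, and the third-order Taylor remainders. By (5) and (6),

$$
|A_1|\le C\sum_{j=0}^nm(\Gamma_j)\Bigl(2^j\Lambda+\int\min(8^j|z|^3,\,2^j|z|)\,\Pi(dz)\Bigr)\le C\varepsilon(1+M).
$$

Here we used $\sum_j\min(2^j|z|^3,2^{-j}|z|)\le C|z|^2$.

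The term $A_2$ collects the changes of $\hat a^j$ at the grid times. Almost surely $X$ is continuous at these times, so $|A_2|\le C\sum_j\mathbb E\,\Xi_j$.

The term $A_3$ collects the changes at the other renewal times. Consider a jump $\Delta X_t=z$ with $2^{-i-1}<|z|\le2^{-i}$ and $i<n$. It renews exactly the levels $i<j\le n$. Just before the jump, the sum of the corresponding terms of $Z$ is bounded by $C\sum_{j>i}\Gamma_j(X_{t-})$. Just after it, writing $e_j=U_j-u$, this sum is

$$
\sum_{j=i+1}^n\bigl(e_j^{a^j_t}-e_{j-1}^{a^j_t}\bigr)=e_n^{a^{n+1}_t}-e_i^{a^{i+1}_t}+\sum_{j=i+1}^n\bigl(e_j^{a^j_t}-e_j^{a^{j+1}_t}\bigr),
$$

evaluated at $(t,X_{t-}+z)$. By (5) it is bounded by $CH_{s_i}(X_{t-}+z)$. Compensation, (H2), (4) and (6) give

$$
|A_3|\le C(1+M)\int|z|^2\,\Pi(dz)\le C\varepsilon(1+M).
$$

*Step 4: recombining the scales.* By (5), for $a,\hat a\in\mathcal A$,

$$
|v_j^{\hat a}-v_j^a|\le C|a-\hat a|\,\Gamma_j,\qquad|\mathcal L^av_j^{\hat a}-\mathcal L^av_j^a|\le C4^j|a-\hat a|\,\Gamma_j.
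$$

For the second bound, pass through $\mathcal L^{\hat a}v_j^{\hat a}$. Moreover,

$$
\int_{R_k}^{R_{k+1}}\mathcal E_t\bigl(4^j+V(X_t)\bigr)\,dt\le2\,\mathcal E_{R_k}.
$$

Hence replacing $\hat a^j$ by $a^j$ throughout the explicit terms of (8), including in $Z$, costs at most $C\sum_j\mathbb E\,\Xi_j$.

Next, summation by parts gives

$$
\sum_{j=0}^nv_j^{a^j_t}-U_n^{c_t}=\sum_{j=0}^n\bigl(U_j^{a^j_t}-U_j^{a^{j+1}_t}\bigr),
$$

which is bounded by $C\varepsilon$. In the same way,

$$
\Bigl|\sum_{j=0}^n\mathcal L^{a^j_t}v_j^{a^j_t}-\mathcal L^{c_t}U_n^{c_t}\Bigr|\le C\sum_{j=0}^n\pi_j4^j\Gamma_j.
$$

By (6), the integral of the right-hand side against $m$ is at most $C\varepsilon(1+M)$. Recall also that $\int_0^1\mathcal E_tV(X_t)\,dt\le1$.

We integrate in $\theta$ and use (7). This proves the proposition with $U_n$ in place of $u$, and with a constant independent of $n$. Finally, $U_n\to u$ and $\mathcal LU_n=\int\chi(\alpha)T_{\alpha s_n}\mathcal Lu\,d\alpha\to\mathcal Lu$, pointwise and boundedly. $\square$

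We now use Proposition 1 to bound the quantity $M$ which appears in it.

**Proposition 2.** *There is $\varepsilon_0>0$, depending only on $d$ and $\kappa$, such that $M\le C$ whenever $\varepsilon\le\varepsilon_0$.*

**Proof.** Fix $\rho>0$ and $|y|^2\le\rho$. We apply Proposition 1 to two time-independent families. Their smoothness, and that of the family used after this proof, is explained at the beginning of the Appendix.

First take $u^c=w^c_{1/\rho}$. We have

$$
u^c(x)=\rho^{-1}\int_0^\infty e^{-s/\rho}\,\mathbf P^c_x(\zeta\le s)\,ds,
$$

so Lemmas 2(ii) and 1(ii) give $u\preceq h_\rho$ and $P_su\preceq h_{s\vee\rho}$. Lemma 3, with $\phi(t)=e^{-t/\rho}$, gives $e^{-s/\rho}P_su-u\preceq h_s$. Thus $P_su-u\preceq H_s$.

Since $(L^c-V)u^c=\rho^{-1}u^c-V$, Proposition 1 yields

$$
\mathbb E\int_0^1\mathcal E_t\,w^{c_t}_{1/\rho}(X_t)\,dt\le C\rho\,(1+\varepsilon M).
$$

As $\rho$ is arbitrary, Lemma 1(i) gives $m(w^I_\lambda)\le C(1+\varepsilon M)/\lambda$ for all $\lambda>0$. Now $h_\rho=\int_0^\infty\alpha e^{-\alpha}w^I_{\alpha/\rho}\,d\alpha$, and therefore

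$$
m(h_\rho)\le C\rho\,(1+\varepsilon M). \tag{9}
$$

Next put $\eta=h_\rho(\cdot+y)$, and take $u^c=\rho^{-1}\int_0^\rho P^c_\alpha\eta\,d\alpha$. By Lemma 1(ii), $P_\alpha\eta\preceq\eta$ for $\alpha\le2\rho$. So $u\preceq\eta$, and for $s\le\rho$,

$$
P_su-u=\rho^{-1}\Bigl(\int_\rho^{\rho+s}-\int_0^s\Bigr)P_\alpha\eta\,d\alpha\preceq(s/\rho)\,\eta.
$$

For $s\ge\rho$ we have $P_su\preceq q_s*\eta\le Ch_s$. Thus Proposition 1 applies again. Since

$$
(L^c-V)u^c\le\rho^{-1}(P^c_\rho\eta-\eta)\le\rho^{-1}(Ch_\rho-\eta),
$$

it gives, together with (9), $m(\eta)\le C\rho(1+\varepsilon M)$.

Taking the supremum over $\rho$ and $y$, we get $M\le C(1+\varepsilon M)$. As $M$ is finite, the proposition follows. $\square$

**End of the proof of Theorem 2.2.** We may assume $\varepsilon\le\varepsilon_0$. For $\phi$ as in (3), let $u^c(t,x)=\mathbf E^c_x\phi(t+\zeta)$. Then $u^c(1,\cdot)=0$ and $(\mathcal L^c-V)u^c=-V\phi$. By Lemma 3 and Propositions 1 and 2,

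$$
\bigl|\mathbb E\,\phi(\zeta^X)-\mathbb E\,\mathbf E^{c_0}_{X_0}\phi(\zeta)\bigr|\le C\varepsilon, \tag{10}
$$

where $\zeta^X$ is the killing time of $X$ at rate $V$. It remains to pass from killing rates to sets.

If $B$ is open, choose $V$ with $\{V>0\}=B$. By right-continuity, the killing times at rate $kV$ decrease to the entrance times of $B$ as $k\to\infty$. So (10) gives (3).

If $B$ is closed, the entrance times of its open $1/k$-neighbourhoods increase almost surely to that of $B$, by quasi-left-continuity. So (3) holds for closed sets.

If $B$ is Borel, measurable selection gives random times $\vartheta_k<D_B+1/k$ with $X_{\vartheta_k}\in B$ on $\{D_B<\infty\}$. By inner regularity, there are compact sets $F_k\subset B$ with $\mathbb P(D_B<\infty,\ X_{\vartheta_k}\notin F_k)<1/k$. Enlarge $F_k$ inside $B$ so that the same holds for the Brownian motion in (3). Then the entrance times of $F_k$ converge in probability to that of $B$, for both processes. This proves (3). $\square$

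Applied to Lemmas 2(iii) and 3, the same approximations show that, for every Borel set $B$,

$$
\mathbf P^c_x(\tilde D_B\in dt)\le C\,\frac{dt}{t}\ \text{ on }]0,\infty[,\qquad\bigl|\mathbf P^c_x(\tilde D_B=0)-\mathbf P^{c'}_x(\tilde D_B=0)\bigr|\le C|c-c'|. \tag{11}
$$

### 2.2. Existence of the density

We now prove Theorem 2.1.

*Step 1: closed sets.* Let $B$ be closed. By conditioning on $\{X_0\notin B\}$, we may assume that $\tau=D_B=\tau_B>0$. We split the event $\{\tau<\infty\}$ according to whether $X$ jumps at $\tau$.

For every Borel $\phi\ge0$, compensation gives

$$
\begin{aligned}
\mathbb E\bigl(\phi(\tau)\mathbf 1_{\{\tau<\infty,\ \Delta X_\tau\ne0\}}\bigr)&=\mathbb E\sum_{t:\,\Delta X_t\ne0}\phi(t)\,\mathbf 1_{\{t\le\tau\}}\mathbf 1_B(X_{t-}+\Delta X_t)\\
&=\int_0^\infty\phi(t)\,\mathbb E\bigl(\mathbf 1_{\{\tau>t\}}\bar K_t(B-X_t)\bigr)\,dt.
\end{aligned}
$$

This is the first term of (2).

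By quasi-left-continuity, $S_n\uparrow\tau$ almost surely. Moreover, the events $\{S_n<\tau<\infty\}$ decrease, up to a null set, to $\{\tau<\infty,\ \Delta X_\tau=0\}$. Hence the measures $\mu_n=\mathbb P(\tau\in\cdot\,,\ S_n<\tau<\infty)$ converge in total variation to the remaining part of the law of $\tau$ on $]0,\infty[$.

Let $f_n(t)$ be the expectation under the limit in (2). On $\{S_n<\tau\}$ we have $X_{S_n}\notin B$ and $\tau=S_n+D_B(S_n)$. Theorem 2.2 at time $S_n$ therefore gives

$$
\bigl|\mu_n-f_n(t)\,dt\bigr|([0,T])\le C\varepsilon(r)+2\,\mathbb P(S_n\le T,\ \tau-S_n\ge r^2).
$$

Let $n\to\infty$ and then $r\to0$. The left-hand side tends to $0$, so $(f_n)$ is a Cauchy sequence in $L^1([0,T])$. Its limit is a density for the remaining part of the law. This proves (2).

*Step 2: immediate entrance.* Let $B$ be Borel. By Blumenthal's law, $\mathbf P^c_x(\tilde D_B=0)$ equals $0$ or $1$. By (11) and the convexity of $\mathcal A$, its value does not depend on $c$. Let $B^*$ be the set of $x$ where it equals $1$. This is the union of $B$ and its Brownian regular points, and it is a Borel set [23].

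For a stopping time $S$, the event $\{D_B(S)=0\}$ belongs to $\mathcal F_S$. Apply Theorem 2.2 with $A=\{0\}$ and with $r$ so small that $C\varepsilon(r)<1$. Both probabilities take only the values $0$ and $1$, so they are equal. Hence

$$
\{D_B(S)=0\}=\{X_S\in B^*\}\qquad\text{almost surely on }\{S<\infty\}. \tag{12}
$$

Thus $X$ obeys the same Wiener test as Brownian motion. For diffusions with Dini coefficients this goes back to Krylov [19]; see [10, 17] for recent extensions.

*Step 3: Borel sets.* Apply (12) with $S=D_B$. It shows that $X_{D_B}\in B^*$ almost surely on $\{D_B<\infty\}$.

Next, let $F\subset B^*$ be compact, and apply (12) with $S=D_F$. It shows that $D_B\le D_F$ almost surely. Therefore $D_B=D_F$ almost surely on $\{D_B<\infty,\ X_{D_B}\in F\}$.

Let $E\subset\,]0,\infty[$ be a Lebesgue-null Borel set. By Step 1,

$$
\mathbb P(D_B\in E,\ X_{D_B}\in F)\le\mathbb P(D_F\in E)=0.
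$$

By inner regularity of the law of $X_{D_B}$, it follows that $\mathbb P(D_B\in E)=0$.

The same argument applies to $D_B(s)$ for each deterministic time $s$. Finally, $\tau_B=s+D_B(s)$ for every rational $s\in\,]0,\tau_B[$. Hence $\mathbb P(\tau_B\in E)=0$, and Theorem 2.1 is proved. $\square$

### 2.3. Necessity of the Dini condition

We now prove Theorem 2.3. Apart from $\chi$, the notation introduced here is independent of that of Section 2.1.

It is enough to treat $d=2$. For $d>2$, add independent Brownian coordinates, and take the product of the planar set with a sufficiently large cube.

We use the following results of Stroock and Varadhan [24, Chapters 7 and 11]. For a bounded, continuous, uniformly elliptic matrix field, the martingale problem is well posed, and its solution is strong Markov and strong Feller. If such fields converge uniformly to another one, then the laws converge weakly.

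The plan is to build a set which Brownian motion avoids but a slightly perturbed diffusion hits, and then to switch off the perturbation near that set outside a null set of times. The perturbation is radial, of the kind introduced by Gilbarg and Serrin [16]. Non-Dini perturbations are known to change regular boundary points; see [20] and the references there.

*Step 1: a polar set with a bounded modified potential.* For $k\ge1$, put

$$
\rho_k=100^{-2k},\qquad r_k=\rho_k/100,\qquad\epsilon_k=\delta\,\omega(r_k).
$$

Here $\delta>0$ is small, and in particular $400\epsilon_1\le1$. Since $\omega$ is not a Dini modulus, $\sum_k\epsilon_k=\infty$. Define

$$
\eta(s)=\sum_k\epsilon_k\,\chi(s/r_k),\qquad\ell(s)=\exp\Bigl(-\int_s^\infty\eta(v)\frac{dv}{v}\Bigr),\qquad\Phi(s)=\int_s^3\ell(v)\frac{dv}{v}.
$$

Then $\ell$ is non-decreasing and $\ell(0+)=0$. At $|x|=s$, the Hessian of $\Phi(|x|)$ has radial and tangential eigenvalues

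$$
\frac{(1-\eta(s))\,\ell(s)}{s^2}\qquad\text{and}\qquad-\frac{\ell(s)}{s^2}. \tag{13}
$$

Choose an infinite set $\mathcal N$ of positive integers with $\sum_{n\in\mathcal N}\ell(\rho_n)<\infty$. Let $k_1=1$. Let $k_{n+1}-k_n$ be $2^n$ if $n\in\mathcal N$, and $1$ otherwise. Let $F$ be the Cantor set of all points $(\sum_n\pm\rho_{k_n},\,0)$. Let $\nu$ be the law of such a point when the signs are independent and fair. Note that $F\subset\{0<|x|<1/2\}$.

For $\rho_{k_{n+1}}<s\le\rho_{k_n}$, a disc of radius $s$ has $\nu$-measure at most $3\cdot2^{-n}$. If it is centred on $F$, its measure is at least $2^{-n-1}$.

Since $\sum_n2^{-n}(k_{n+1}-k_n)=\infty$, the logarithmic potential of $\nu$ is infinite on $F$. Thus $F$ is polar for planar Brownian motion. On the other hand, $\sum_n2^{-n}(k_{n+1}-k_n)\,\ell(\rho_{k_n})<\infty$. Hence

$$
U(x)=\int\Phi(|x-x'|)\,\nu(dx')
$$

is bounded on $\{|x|\le2\}$.

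*Step 2: a diffusion which hits $F$.* The *centres of level $k$* are the points $y=(\sum_{n:\,k_n\le k}\pm\rho_{k_n},\,0)$. They are at least $\rho_k$ apart. The points of $F$ with the same initial signs as $y$ form a cluster, which lies within $r_k/50$ of $y$. All clusters of level $k$ have the same mass $m_k$, and $m_k\le2m_{k+1}$.

Consider the annuli

$$
\mathcal C_{k,y}=\{r_k/4\le|x-y|\le4r_k\}.
$$

On $\mathcal C_{k,y}$ the distance to $F$ lies in $[r_k/5,5r_k]$. The annuli are therefore pairwise disjoint, for different levels as well as within one level.

Write $\gamma_k=m_k\ell(r_k)/r_k^2$. By (13), the Laplacian of $\Phi(|x|)$ is $-\eta\ell/s^2$. Hence, off $F$, the function $U$ is harmonic outside the smaller annuli $\{r_k/2\le|x-y|\le3r_k\}$, and

$$
\Delta U\ge-4\epsilon_k\gamma_k\qquad\text{on }\mathcal C_{k,y}.
$$

For $x\in\mathcal C_{k,y}$, let $e=(x-y)/|x-y|$. We claim that $e^\top\nabla^2U(x)\,e\ge\gamma_k/100$.

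For $x'$ in the cluster of $y$, the angle between $e$ and $x-x'$ has sine at most $0.08$. Also $\eta\le1/200$, $|x-x'|\le5r_k$ and $\ell(|x-x'|)\ge\ell(r_k)$. By (13), this cluster contributes at least $\gamma_k/50$.

The points $x'$ which separate from this cluster at a level $i\le k$ have total mass at most $2^{k-i}m_k$. They satisfy $\rho_i/2\le|x-x'|\le4\rho_i$ and $\ell(|x-x'|)\le2^{k-i+1}\ell(r_k)$. Summed over $i$, their contribution has absolute value at most

$$
8\,m_k\ell(r_k)\sum_{i\le k}4^{k-i}\rho_i^{-2}\le\gamma_k/1000.
$$

The claim follows.

Let $\beta$ be smooth, with $0\le\beta\le1$, supported in $]1/4,4[$ and equal to $1$ on $[1/2,3]$. Define

$$
a_k(x)=400\,\epsilon_k\,\beta(|x-y|/r_k)\,ee^\top\qquad\text{on each }\mathcal C_{k,y},
$$

and $a_k=0$ elsewhere. We consider the fields

$$
a(t,x)=I+\sum_k\theta_k(t)\,a_k(x),\qquad0\le\theta_k\le1,\quad\operatorname{Lip}\theta_k\le r_k^{-2}. \tag{14}
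$$

They satisfy $I\le a\le2I$. At two given points, at most two terms of the sum are non-zero. If the parabolic distance between the points is $v$, the increment of the $k$th term is at most $C\epsilon_k(1\wedge(v/r_k))\le C\delta\,\omega(v)$, by concavity.

For small $\delta$, every field (14) therefore has the modulus required in Theorem 2.3. The associated diffusion satisfies (H3), by Doob's inequality and $\omega(r+v)\le(1+v/r)\omega(r)$.

Let $Y$ be the diffusion started at $0$ with all $\theta_k=1$. For its coefficient, the estimates above give $\operatorname{tr}(a\nabla^2U)\ge0$ off $F$. Suppose that $Y$ almost surely avoided $F$. Then $U(Y)$, stopped on $\{|x|=2\}$, would be a bounded submartingale. This is impossible, because

$$
U(0)\ge\Phi(1/2)>\Phi(3/2)\ge\max_{|x|=2}U(x).
$$

So the closed set $\mathcal Z=\{t:Y_t\in F\}$ is non-empty with positive probability.

*Step 3: almost surely $\mathcal Z$ has no isolated point.* An isolated point of $\mathcal Z$ is the first visit $S$ to $F$ after some rational time $s<S$. By the strong Markov property, it suffices to show that $Y_S$ is then regular for $F$, with respect to $Y$.

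For an open disc $O$ with rational centre and radius, let $\varphi_O(x)$ be the probability that $Y$, started at $x$, leaves $O\setminus F$ at a point outside $F$. This is a non-negative solution of $\operatorname{tr}(a\nabla^2\varphi_O)=0$ in $O\setminus F$.

The exit time of $O\setminus F$ after any rational time is predictable, and the exit position is determined by the strict past. By martingale convergence, almost surely $\varphi_O(Y_t)\to0$ as $t\uparrow S$, for every such disc $O$ containing $Y_S$.

The path crosses the circles $\{|x-Y_S|=r_k\}$ at times tending to $S$. These circles lie well inside annuli of level $k$, where the rescaled coefficients are uniformly smooth. By Harnack's inequality, the maximum of $\varphi_O$ on the $k$th circle tends to $0$.

Now start $Y$ from $Y_S$ and apply the strong Markov property on these circles. Almost surely it visits $F$ at a positive time, no later than its exit from $O$. Since $O$ can be arbitrarily small, $Y_S$ is regular.

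*Step 4: a null set of times which meets $\mathcal Z$.* Choose an integer $T$ and $p>0$ such that $\mathcal Z$ meets the interior of $E_0=[0,T]$ with probability greater than $p$.

Suppose that $E_n$ is a finite union of closed dyadic intervals with the same property. Cut it into dyadic intervals of equal length. From each of them keep one closed half, chosen fairly and independently of everything else.

By Step 3, when $\mathcal Z$ meets the interior of $E_n$, it does so in uncountably many points. As the mesh tends to $0$, the conditional probability that it meets the interior of a retained half therefore tends to $1$. Hence some deterministic choice $E_{n+1}\subset E_n$ has half the measure of $E_n$ and still has the required property.

The set $E=\bigcap_nE_n$ is compact and Lebesgue-null. By compactness, $\mathbb P(\mathcal Z\cap E\ne\emptyset)\ge p$.

*Step 5: switching off the perturbation outside $E$.* Let $\mathcal H$ be the set of continuous paths which visit $F$ at some time in $E$. It is closed in path space.

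Choose Lipschitz functions $\psi_i:\mathbb R_+\to[0,1]$, each supported in a compact interval $[t_i,t_i']$ disjoint from $E$. Choose them so that the interiors of the sets $\{\psi_i=1\}$ cover $]0,\infty[\,\setminus E$. For integers $l_1<l_2<\cdots$, put

$$
\theta^{(n)}_k=\prod_{i\le n:\ l_i\le k}(1-\psi_i).
$$

Let $a^{(n)}$ be the corresponding field, and $\mathbb P^{(n)}$ the law of the corresponding diffusion started at $0$. We require $\operatorname{Lip}\psi_i\le2^{-i}r_{l_i}^{-2}$, so that $a^{(n)}$ has the form (14).

We choose $l_n$ inductively so that $\mathbb P^{(n)}(\mathcal H)>p/2$. This inequality holds for $n=0$. The fields $a^{(n)}$ and $a^{(n-1)}$ differ only at times in $[t_n,t_n']$, and $a^{(n)}\to a^{(n-1)}$ uniformly as $l_n\to\infty$. So their transition laws from $t_n$ to $t_n'$ converge weakly, for each starting point.

The probability of visiting $F$ at a time in $E\,\cap\,]t_n',\infty[$, given the position at time $t_n'$, is the same for both fields. It is a continuous function of that position, by the strong Feller property and because $t_n'$ is at positive distance from $E$. By the Markov property and dominated convergence, $\mathbb P^{(n)}(\mathcal H)\to\mathbb P^{(n-1)}(\mathcal H)$ as $l_n\to\infty$. A sufficiently large $l_n$ therefore works.

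The fields $a^{(n)}$ converge uniformly to a field $a$ of the form (14). Let $X$ be its diffusion started at $0$. Since $\mathcal H$ is closed, weak convergence gives $\mathbb P(X\in\mathcal H)\ge p/2$.

Finally, $a(t,x)=I$ whenever $\psi_i(t)=1$ and $\operatorname{dist}(x,F)<r_{l_i}$. From any rational time until it leaves the interior of this space-time set, $X$ is a Brownian motion, and so it avoids $F$. Hence, almost surely, $X$ visits $F$ only at times in $E$. Taking $B=F$ proves Theorem 2.3. $\square$

## Appendix

We keep the notation of Section 2.1. Let $\bar P^c_t$ be the semigroup of $L^c-V$, and $\bar p^c_t(x,y)$ its kernel. Let $G^c_\lambda$ and $\bar G^c_\lambda$ be the resolvents of $L^c$ and $L^c-V$.

Under $\mathbf P^c_x$, the time $\zeta$ has the density $g^c(t,x)=\bar P^c_tV(x)$ on $]0,\infty[$. The spatial derivatives of $g^c$ are bounded uniformly in $t$ and $c$, with bounds depending on $V$. This follows from the Feynman–Kac formula for $t\le1$, and from the smoothing property of $\bar P_1^c$ for $t\ge1$. It gives the qualitative smoothness of the test functions used in Section 2.1.

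We shall use the identities

$$
w^c_\lambda=\bar G^c_\lambda V=G^c_\lambda[V(1-w^c_\lambda)],\qquad G^c_\lambda-\bar G^c_\lambda=\bar G^c_\lambda VG^c_\lambda=G^c_\lambda V\bar G^c_\lambda,
$$

and the Gaussian comparison $p^c_t\le Cp^{c'}_{\kappa^2t}$. The latter gives $G^c_\lambda\le CG^{c'}_{\lambda/\kappa^2}$.

**Lemma 1.** *(i) For $c,c'\in\mathcal A$ and $\lambda>0$, we have $w^c_\lambda\le Cw^{c'}_{\lambda/(2\kappa^2)}$. Moreover,*

$$
C^{-1}h_s(x)\le\mathbf E^c_x(1+\zeta/s)^{-2}\le Ch_s(x).
$$

*(ii) For $s\le s'$, we have $h_s\le h_{s'}\le(s'/s)^2h_s$. For all $s,t>0$,*

$$
P^I_th_s\le(1+t/s)^2h_s,\qquad q_t*h_s\le Ch_{s\vee t}.
$$

**Proof.** (i) Put $w=w^{c'}_{\kappa^2\lambda}$ and $\mu=V(1-w)\ge0$, so that $w=G^{c'}_{\kappa^2\lambda}\mu$. For a suitable $C\ge1$, the function $\varphi=CG^c_\lambda\mu$ satisfies $\varphi\ge w$. Then

$$
(\lambda-L^c+V)\varphi=C\mu+V\varphi\ge V.
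$$

Applying $\bar G^c_\lambda$, we get

$$
w^c_\lambda\le\varphi\le CG^{c'}_{\lambda/\kappa^2}\mu=C\bigl(w+(\kappa^2-\kappa^{-2})\,\lambda\,G^{c'}_{\lambda/\kappa^2}w\bigr).
$$

Let $\lambda'=\lambda/(2\kappa^2)$. Since $w\le w^{c'}_{\lambda'}$ and $P^{c'}_tw^{c'}_{\lambda'}\le e^{\lambda't}w^{c'}_{\lambda'}$, the right-hand side is at most $Cw^{c'}_{\lambda'}$. The second assertion follows from

$$
(1+\zeta/s)^{-2}=\int_0^\infty\alpha e^{-\alpha}e^{-\alpha\zeta/s}\,d\alpha.
$$

(ii) The first assertion is immediate. Suppressing the killing on $[0,t]$ produces a killing time $\zeta'\ge\zeta\vee t$. Therefore

$$
P^I_th_s(x)=\mathbf E^I_x\bigl(1+(\zeta'-t)/s\bigr)^{-2}\le(1+t/s)^2h_s(x).
$$

For the last assertion, use $q_t\le C\int_1^\infty\alpha^{-7/2}p^I_{\alpha t}\,d\alpha$ together with $P^I_{\alpha t}h_s\le(1+\alpha)^2h_{s\vee t}$. $\square$

**Lemma 2.** *For every $t>0$:*

*(i) $\bar p_t(x,y)\preceq q_t(x-y)$;*

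*(ii) $(P_t-\bar P_t)\varphi\preceq h_t$ whenever $\varphi\preceq1$;*

*(iii) $g(t,\cdot)\preceq t^{-1}\,q_t*h_t$.*

**Proof.** We use the following standard extension of Gaussian bounds to complex times; see [8, Section 3.4]. Suppose that a self-adjoint contraction semigroup on $L^2(\mathbb R^d)$ has a kernel bounded by $C_1p^I_{C_1t}(x-y)$ for all $t>0$. Then its kernel at a complex time $z$, with $|\arg z|\le\pi/3$, is bounded by $C_2p^I_{C_2|z|}(x-y)$, where $C_2$ depends only on $C_1$ and $d$. Since $0\le\bar p^c_t\le p^c_t$, this applies to $\bar P^c$ uniformly in $V$.

The operator identities below hold on $L^2$, hence almost everywhere for the kernels. The final estimates hold everywhere by continuity.

Fix $\xi\ne0$ with $|\arg\xi|\le3\pi/4$, and put $\lambda=|\xi|$. Say that a kernel $A$ is *of type I* if $|A|\le CG^I_{\lambda/C}$. Say that it is *of type II* if, in addition, $|A|1\le C\lambda^{-1}h_{1/\lambda}$. We record three facts.

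(a) *The kernels $G^c_\xi$, $\bar G^c_\xi$ and $(G^{c'}_\xi-G^c_\xi)/|c-c'|$ are of type I.* To see this, rotate the Laplace integral to the ray $\arg z=\mp\pi/3$, with sign opposite to that of $\arg\xi$. For the third kernel, use the explicit bound $|\nabla_cp^c_z|\le Cp^I_{C|z|}$.

(b) *If $A$ and $A'$ are of type I, so is $\lambda AA'$. If one of them is of type II, so is $\lambda AA'$.* This follows from the resolvent equation and from $\lambda G^I_{\lambda/C}h_{1/\lambda}\le C'h_{1/\lambda}$, which is a consequence of Lemma 1(ii).

(c) *If $A$ is of type I, then $\bar G^c_\xi VA$ and $AV\bar G^c_\xi$ are of type II.* Indeed, $|A|\le CG^c_{\lambda'}$ for some $\lambda'=\lambda/C\le\lambda$. By positivity, both $\bar G^c_\lambda V|A|$ and $|A|V\bar G^c_\lambda$ are bounded by $C(G^c_{\lambda'}-\bar G^c_{\lambda'})$. Moreover,

$$
(G^c_{\lambda'}-\bar G^c_{\lambda'})1=w^c_{\lambda'}/\lambda'\le C\lambda^{-1}h_{1/\lambda}.
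$$

This proves (c) with $\lambda$ in place of $\xi$. To pass to $\xi$, use (b) and

$$
\bar G_\xi=\bigl(\mathrm{Id}+(\lambda-\xi)\bar G_\xi\bigr)\bar G_\lambda=\bar G_\lambda\bigl(\mathrm{Id}+(\lambda-\xi)\bar G_\xi\bigr).
$$

By (a) and (c), the kernel $Q^c_\xi=G^c_\xi-\bar G^c_\xi=\bar G^c_\xi VG^c_\xi$ is of type II. The resolvent identities also give

$$
\bar G^{c'}_\xi-\bar G^c_\xi=(\mathrm{Id}-\bar G^{c'}_\xi V)\,(G^{c'}_\xi-G^c_\xi)\,(\mathrm{Id}-V\bar G^c_\xi).
$$

Expanding the product and using (a) and (c), we see that $(Q^{c'}_\xi-Q^c_\xi)/|c-c'|$ is of type II as well.

Let $\mathcal G$ be the contour formed by the arc $\{|\xi|=1/t,\ |\arg\xi|\le3\pi/4\}$ and the two rays $\{|\xi|\ge1/t,\ \arg\xi=\pm3\pi/4\}$. Then

$$
P_t-\bar P_t=\frac1{2\pi i}\int_{\mathcal G}e^{\xi t}Q_\xi\,d\xi,\qquad\bar P_t=\frac{d!}{2\pi i\,t^d}\int_{\mathcal G}e^{\xi t}(\bar G_\xi)^{d+1}\,d\xi.
$$

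On $\mathcal G$ we have $h_{1/|\xi|}\le h_t$, so the first formula gives (ii). Since $g(t,\cdot)=\partial_t(P_t-\bar P_t)1$, it also gives $g(t,\cdot)\preceq h_t/t$.

On $\mathcal G$ we also have $\bar G_\xi\preceq G^I_{1/(Ct)}$. The kernel of $(G^I_{1/(Ct)})^{d+1}$ is

$$
\frac1{d!}\int_0^\infty s^de^{-s/(Ct)}p^I_s\,ds\le C't^{d+1}q_t.
$$

So the second formula gives (i).

Finally, (iii) follows from (i), the bound $g(t,\cdot)\preceq h_t/t$ and the identity $g(t,\cdot)=\bar P_{t/2}\,g(t/2,\cdot)$. $\square$

The bound in Lemma 2(iii) is not integrable in $t$ uniformly in $V$. The next lemma overcomes this by restarting the process at the median of $\zeta$.

**Lemma 3.** *For all $c,c'\in\mathcal A$, $s>0$ and $x\in\mathbb R^d$,*

$$
\int_0^s|g^c(t,x)-g^{c'}(t,x)|\,dt\le C|c-c'|\,h_s(x). \tag{15}
$$

*Consequently, if $\phi$ is a Borel function on $\mathbb R_+$ with $|\phi|\le1$, and $u^c(t,x)=\int_0^\infty\phi(t+s)g^c(s,x)\,ds$, then $u\preceq1$ and $T_su-u\preceq h_s$.*

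**Proof.** Let $t_*\in\,]0,\infty]$ be the supremum of the times $t$ such that $\mathbf P^c_x(\zeta>t)\ge1/2$. For $t<t_*$ and a suitable $C$, the event $\{\zeta>t,\ |\tilde X_t-x|\le C\sqrt t\}$ has probability at least $1/4$. On this event, $q_t*h_t(x)\le C\,q_t*h_t(\tilde X_t)$. By Lemma 1 and the Markov property,

$$
q_t*h_t(x)\le C\,\mathbf E^c_x\bigl(\mathbf 1_{\{\zeta>t\}}h_t(\tilde X_t)\bigr)\le C\,\mathbf E^c_x\bigl(\mathbf 1_{\{\zeta>t\}}(t/\zeta)^2\bigr).
$$

Together with Lemma 2(iii), this gives, for finite $s\le t_*$,

$$
\int_0^s|g^c-g^{c'}|(t,x)\,dt\le C|c-c'|\ \mathbf E^c_x\bigl(1\wedge(s/\zeta)^2\bigr)\le C|c-c'|\,h_s(x). \tag{16}
$$

Now let

$$
\Delta=\sup_x\int_0^\infty|g^c-g^{c'}|(t,x)\,dt\le2.
$$

If $t_*<\infty$, then $\bar P^c_{t_*}1(x)=1/2$, and

$$
(g^c-g^{c'})(t_*+t,\cdot)=\bar P^c_{t_*}(g^c-g^{c'})(t,\cdot)+(\bar P^c_{t_*}-\bar P^{c'}_{t_*})\,g^{c'}(t,\cdot).
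$$

By Lemma 2(i), the integral of $|g^c-g^{c'}|(\cdot,x)$ over $[t_*,\infty[$ is therefore at most $\Delta/2+C|c-c'|$. By (16), its integral over $[0,t_*[$ is at most $C|c-c'|$, whether or not $t_*$ is finite. Hence $\Delta\le\Delta/2+C|c-c'|$, that is, $\Delta\le C|c-c'|$.

For $s>t_*$ we have $\mathbf P^c_x(\zeta\le s)\ge1/2$, so $h_s(x)\ge1/C$. Thus (15) holds for all $s$.

The bound on $\Delta$ gives $u\preceq1$. Finally, by the Markov property,

$$
(T_su-u)(t,\cdot)=(P_s-\bar P_s)\,u(t+s,\cdot)-\int_0^s\phi(t+v)\,g(v,\cdot)\,dv.
$$

Lemma 2(ii) and (15) then give $T_su-u\preceq h_s$. $\square$
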